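\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\TT{\mathcal{T}}
\def\UU{\mathcal{U}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\dd{\mathfrak{d}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\z{\mathfrak{z}}
\def\d{\partial}
\def\ol{\overline}
\def\ev{\overline{0}}
\def\od{\overline{1}}
\def\sub{\subseteq}
\def\gr{\operatorname{gr}}
\def\im{\operatorname{im}}
\def\Ad{\operatorname{Ad}}
\def\diag{\operatorname{diag}}
\def\Spec{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
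\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Vinberg--Kimelfeld Theorem for Supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman characterized affine spherical supervarieties by two conditions on their highest weight functions: multiplicity one, and the absence of nilpotents. For quasireductive supergroups with an invariant form, such as the general linear, orthosymplectic and exceptional ones, we replace the second condition by a parity condition. An affine supervariety with an open orbit is spherical if and only if, for some hyperborel, its highest weight functions are even and multiplicity-free. The open orbit need not be assumed when the functions are completely reducible. We also show that if either the open orbit or the invariant form is given up, then the module of functions no longer determines whether a supervariety is spherical.
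\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a quasireductive supergroup over $\C$, so that its underlying algebraic group $G_0$ is reductive. Following Sherman \cite{She21}, a $G$-supervariety is called spherical if some hyperborel subgroup $B=TN$ has an open orbit on it. For $GL(m|n)$, $OSP(m|2n)$ and the exceptional supergroups, the hyperborels are the usual Borel subgroups. This paper asks whether the sphericity of an affine supervariety $X$ can be read off from the $G$-module $\C[X]$.

For reductive groups and ordinary varieties the answer is the theorem of Vinberg and Kimelfeld \cite{VK78}: $X$ is spherical exactly when $\C[X]$ is multiplicity-free. In the super setting, the main theorem of \cite{She21} (Theorem 5.5 there) states that $B$ has an open orbit on $X$ if and only if $\C[X]^N$ is a multiplicity-free $T$-module \emph{and has no nonzero nilpotent elements}. The second condition concerns the multiplication of $\C[X]$, and it cannot simply be deleted. Indeed, $\C^{0|n}$ under $GL(0|n)$ and $OSP(1|2)/T$ are not spherical, although their functions are completely reducible and multiplicity-free \cite[Example 5.4]{She21}.

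Both of these spaces carry odd highest weight functions. We show that this is the only obstruction, for a large class of actions. Call $G$ \emph{quadratic} if its Lie superalgebra has an even invariant supersymmetric form which is nondegenerate on the even part. Our main result (Theorem \ref{main}) is that \emph{for quadratic $G$, an affine supervariety $X$ with an open $G$-orbit is spherical if and only if $\C[X]^N$ is purely even and multiplicity-free for some hyperborel $B$}. It is even enough that the multiplicities be bounded. This applies to every affine homogeneous space $G/K$, where it becomes a criterion in terms of $K$-invariant functionals on highest weight modules (Corollary \ref{homog}). When $\C[X]$ is completely reducible, the criterion holds with no assumption on orbits (Corollary \ref{cr}). We also give versions for actions of arbitrary complexity (Theorem \ref{anycomplexity}) and for supervarieties that are not affine (Theorem \ref{general}).

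One would like such a criterion for all quasireductive $G$ and all affine $X$, which is the generality of Sherman's theorem. None exists. We construct a quadratic supergroup with two actions on $\C^{1|2}$ whose modules of functions are isomorphic, only one of which is spherical (Example \ref{ex_orbit}). For a supergroup that is not quadratic we construct such a pair with open orbits and completely reducible functions (Example \ref{ex_form}). The criterion also fails for $P(n)$, $n\geq3$ (Example \ref{ex_p}). Finally, the hyperborel with an open orbit may have to differ from the one with which we started (Example \ref{ex_borel}).

Work on the functions of spherical supervarieties has mostly gone in the opposite direction, from a given open orbit to representation theory. Spherical representations are classified in \cite{She20}. For symmetric superspaces, highest weight functions are studied in \cite{AS15} and \cite{She25}, and the Harish-Chandra isomorphism in \cite{RSSS26}. Toric supervarieties are treated in \cite{Jan25}. To our knowledge the theorem of \cite{She21} has remained the strongest general criterion for sphericity.

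Our proof moves $B$ by odd reflections (see \cite[Section 1.4]{CW12}), each of which enlarges the generic orbit. Odd reflections are also a principal tool in \cite{She20} and \cite{She25}. The new point is Proposition \ref{key}: if this process gets stuck, then the \emph{original} hyperborel has an odd highest weight function. One cannot just reflect a function back along the path, because an odd reflection may or may not change its parity. Instead we solve an underdetermined system of differential equations. No classification of Lie superalgebras is used.

\subsection{Structure of paper}
Section 2 studies an action at the generic point of a supervariety, and Section 3 describes the hyperborels of quadratic supergroups. In Section 4 we construct highest weight functions and carry out the change of hyperborel. The characterization theorems are proved in Section 5, and Section 6 contains the examples.

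\section{Supergeometry at the Generic Point}

\subsection{Notation and terminology}
We use the conventions of \cite{She21}, cited with the numbering of the arXiv version. In particular supergroups are affine and connected, and supervarieties are irreducible and of finite type. The functions on any open subset of a supervariety $X$ embed in the local ring $\C(X)$ of the generic point, and the maximal ideal of $\C(X)$ is generated by its odd part. We do not assume that $X$ is smooth, even generically. A supergroup has an open orbit on $X$ if its Lie superalgebra maps onto $T_xX$ for some closed point $x$.

Let $G$ be quasireductive with Lie superalgebra $\g$. Fix a Borel subgroup $B_0=TN_0$ of $G_0$, with Lie algebra $\b_{\ev}=\t\oplus\n_{\ev}$. Up to conjugacy, a hyperborel subalgebra is a subalgebra $\b=\b_{\ev}\oplus\b_{\od}$ which is maximal subject to $[\b_{\od},\b_{\od}]\sub\n_{\ev}$. All our hyperborels have the even part $\b_{\ev}$. We put $\n=\n_{\ev}\oplus\b_{\od}$, and write $B$ and $N$ for the corresponding subgroups. The finite-dimensional simple $\b$-modules are one-dimensional and are killed by $\n$ \cite[Lemma 1.37]{CW12}. So every nonzero rational $B$-module has a \emph{highest weight vector}, meaning a nonzero homogeneous $B$-eigenvector.

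For a $G$-supervariety $X$ we write
\[
A=\C(X),\qquad J=(A_{\od}),\qquad F=A/J,\qquad \NN=J/J^2.
\]
Thus $J$ is nilpotent, $F$ is the function field of the reduced variety $X_{\mathrm{red}}$, and $\NN$ is a purely odd finite-dimensional $F$-vector space. The symbol $\gr$ refers to the $J$-adic filtration. For a complex vector space $V$ we put $V_F=F\otimes_\C V$.

Even derivations preserve $J$, so $\g_{\ev}$ acts on $F$ and $\NN$, and diagonally on $(\g_{\od})_F$. Odd derivations send $J^k$ into $J^{k-1}$. We obtain an $F$-linear, $\g_{\ev}$-equivariant map
\[
\rho:(\g_{\od})_F\to\NN^*,\qquad \rho(y)(\xi+J^2)=y\xi+J.
\]
We write $\iota_y$ for contraction with $\rho(y)$.

\subsection{Odd complexity}
\begin{definition}
For a subalgebra $\a\sub\g$, let $\TT_\a\sub\NN^*$ and $H_\a\sub(\a_{\od})_F$ be the image and the kernel of $\rho$ on $(\a_{\od})_F$. Let $W_\a\sub\NN$ be the annihilator of $\TT_\a$. The \emph{odd complexity} of $\a$ on $X$ is $c(\a)=\dim_FW_\a$. We also put
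\[
I_\a=\{\varphi\in A:\UU(\a)\varphi\sub J\}.
\]
This is the largest $\a$-stable proper ideal of $A$.
\end{definition}

At a general closed point $x$, the map $\rho$ specializes to the odd part of $\g\to T_xX$. Hence a subgroup with Lie superalgebra $\a$ has an open orbit on $X$ if and only if $c(\a)=0$ and its underlying group has an open orbit on $X_{\mathrm{red}}$.

The next two lemmas are variants of familiar facts on differentiably simple algebras (compare \cite{Blo69}, \cite{Che95}).

\begin{lemma}\label{ideal}
\begin{enumerate}
\item We have $\gr(A/I_\a)=\Lambda^\bullet\TT_\a^*$.
\item The ideal $I_\a$ is generated by $c(\a)$ odd elements whose classes form a basis of $W_\a$. In particular $I_\a^{c(\a)+1}=0$. Further, $I_\a=0$ if and only if $c(\a)=0$, and in that case $\gr A=\Lambda^\bullet\NN$.
\item If $\a\sub\a'$ and $\TT_\a=\TT_{\a'}$, then $I_\a=I_{\a'}$.
\end{enumerate}
\end{lemma}

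\begin{proof}
Let $A^{(k)}$ be the set of $\varphi\in A$ that are sent into $J$ by every product of elements of $\a$ with fewer than $k$ odd factors. Then $J^k\sub A^{(k)}$, and $A^{(k)}=I_\a$ for $k>\dim\a_{\od}$ by the PBW theorem. For $\varphi\in A^{(k)}$, the expression $y_1\cdots y_k\varphi+J$ is alternating in $y_1,\dots,y_k\in\a_{\od}$. Extend it $F$-multilinearly. It vanishes for $y_1\in H_\a$ because $y_2\cdots y_k\varphi\in J$. We get a map $A^{(k)}\to\Lambda^k\TT_\a^*$ with kernel $A^{(k+1)}$.

Up to sign, this map sends a product of $k$ odd elements to the wedge product of their classes. So it is already surjective on $J^k$. Thus $A^{(k)}=J^k+A^{(k+1)}$ for all $k$, whence $A^{(k)}=J^k+I_\a$. This proves (1).

By (1) we can choose odd $\xi_1,\dots,\xi_{c(\a)}\in I_\a$ lifting a basis of $W_\a$. The quotient of $A$ by these elements has length at most $2^{\dim\TT_\a}$, which is the length of $A/I_\a$. This proves (2). In (3) we have $I_{\a'}\sub I_\a$, and the two ideals have the same colength.
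\end{proof}

\subsection{Lifting invariants}
An \emph{equivariant} $A/I_\a$-module is an $A/I_\a$-supermodule $E$, not necessarily finitely generated, with an action of $\a$ satisfying the Leibniz rule. Its \emph{fiber} is $\ol E=E/JE$.

\begin{lemma}\label{module}
For such a module, $\gr E=\Lambda^\bullet\TT_\a^*\otimes_F\ol E$, and $y\in\a_{\od}$ induces on it the operator $\iota_y$ of degree $-1$. If $e\in JE$ and $\a_{\od}e\sub J^kE$, then $e\in J^{k+1}E$. In particular no nonzero element of $JE$ is killed by $\a_{\od}$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the natural surjection $\Lambda^\bullet\TT_\a^*\otimes\ol E\to\gr E$ intertwines $\iota_y$ and $y$. It is injective in degree zero. A nonzero form of positive degree has a nonzero contraction, so the map is injective in every degree. The same fact gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lift}
Let $E$ be an equivariant $A/I_\a$-module which is an $\a$-submodule of an $\a$-module $M$. Let $\varphi\in M$ satisfy $\a_{\od}\varphi\sub E$ and $\a_{\ev}\varphi\sub JE$. Suppose that the $F$-linear map $(\a_{\od})_F\to\ol E$ extending $y\mapsto y\varphi+JE$ vanishes on $H_\a$. Then $\varphi-e$ is $\a$-invariant for some $e\in JE$.
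\end{lemma}

\begin{proof}
Suppose that $\a_{\od}\varphi\sub J^kE$ for some $k\geq0$. For $a\in\a_{\ev}$ and $y\in\a_{\od}$ we have $ya\varphi=ay\varphi-[a,y]\varphi\in J^kE$. Hence $\a_{\ev}\varphi\sub J^{k+1}E$ by Lemma \ref{module}. Let $\theta:(\a_{\od})_F\to\Lambda^k\TT_\a^*\otimes\ol E$ be the $F$-linear map sending $y\in\a_{\od}$ to the class of $y\varphi$. Since $yy'\varphi+y'y\varphi=[y,y']\varphi$, we have
\[
\iota_y\theta(y')+\iota_{y'}\theta(y)=0\qquad\text{for all }y,y'\in(\a_{\od})_F.
\]
For $k>0$ this forces $\theta(H_\a)=0$, and for $k=0$ that is our hypothesis. The same identity now says that $\theta$ is an alternating $(k+1)$-form on $\TT_\a$. So $\theta(y)=\iota_y\vartheta$ for some $\vartheta\in\Lambda^{k+1}\TT_\a^*\otimes\ol E$. After subtracting from $\varphi$ a lift of $\vartheta$ to $J^{k+1}E$, we have $\a_{\od}\varphi\sub J^{k+1}E$, and still $\a_{\ev}\varphi\sub JE$. As $J$ is nilpotent, finitely many such steps produce an invariant.
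\end{proof}

\begin{cor}\label{pure}
If $\ol E$ is purely even or purely odd, then $E^{\a}\to\ol E^{\,\a_{\ev}}$ is bijective.
\end{cor}

\begin{proof}
Injectivity is part of Lemma \ref{module}. If $\varphi$ is a homogeneous lift of an element of $\ol E^{\,\a_{\ev}}$, then $\a_{\od}\varphi\sub JE$ by parity, and Lemma \ref{lift} applies.
\end{proof}

\section{Quadratic Supergroups and Hyperborels}

\begin{definition}
A quasireductive supergroup $G$ is \emph{quadratic} if $\g$ has an even invariant supersymmetric bilinear form $(\,,)$ whose restriction to $\g_{\ev}$ is nondegenerate.
\end{definition}

\begin{example}
This holds when $\g$ is $\g\l(m|n)$, $\mathfrak{osp}(m|2n)$, or any basic classical simple Lie superalgebra, including $\mathfrak{psl}(n|n)$ and the exceptional ones. It also holds when $[\g_{\od},\g_{\od}]=0$, and it passes to products.
\end{example}

In this section $G$ is quadratic. The form is skew-symmetric on $\g_{\od}$, and its radical is an ideal $\z\sub\g_{\od}$. The orthogonal of a subspace $\s\sub\g_{\od}$ is taken inside $\g_{\od}$. Inside $\g_{\ev}$, the orthogonal of a parabolic subalgebra is its nilradical.

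\begin{lemma}
The form can be chosen so that $\z$ contains the zero weight space $\g_{\od}^{\t}$.
\end{lemma}

\begin{proof}
Let $x,x'\in\g_{\od}^\t$. Then $[x,x']$ lies in $\t$ and is orthogonal to $\t$, so it is zero. Hence $\operatorname{ad}x\operatorname{ad}x'$ has square zero. It preserves the one-dimensional root spaces of $\g_{\ev}$, so it kills them. For opposite root vectors $e,f\in\g_{\ev}$ we get $([f,[e,x]],x')=\pm(e,[x,[x',f]])=0$. Thus $[f,[e,x]]\in\z$, and $[e,x]\in\z$ by the representation theory of $\s\l_2$.

So the vectors of weight zero in $\g_{\od}/\z$ are $\g_{\ev}$-invariant, and those in $[\g_{\ev},\g_{\od}]$ lie in $\z$. Now replace the form by zero on the first summand of the orthogonal decomposition $\g_{\od}=\g_{\od}^{\g_{\ev}}\oplus[\g_{\ev},\g_{\od}]$. The invariance identities involve only the second summand, so they are preserved.
\end{proof}

We fix such a form from now on.

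\subsection{Hyperborels}
\begin{lemma}\label{lagr}
The hyperborels are the subalgebras $\b_{\ev}\oplus\l$, where $\l\sub\g_{\od}$ is $\b_{\ev}$-stable and $\l=\l^\perp$.
\end{lemma}

\begin{proof}
Let $\l$ be $\b_{\ev}$-stable. By invariance, $[\l,\l]\sub\n_{\ev}$ is equivalent to $(\l,[\b_{\ev},\l])=0$. Since $\l\sub[\t,\l]+\z$, this says that $\l$ is isotropic. If $\l\subsetneq\l^\perp$, then Lie's theorem gives a $\b_{\ev}$-stable line in $\l^\perp/\l$, and its preimage is again isotropic.
\end{proof}

The next lemma is a substitute for the fact that simple root vectors generate a contragredient superalgebra.

\begin{lemma}\label{simple}
Let $\q\subsetneq\g$ be a subalgebra containing a hyperborel $\b$. Then there is a homogeneous weight vector $v\notin\q$ with $[\n,v]\sub\b$. For any such $v$, the space $\b+\C v+\C[v,v]$ is a subalgebra.
\end{lemma}

\begin{proof}
The last assertion follows from the Jacobi identity. For the first we may divide by $\z\sub\b$, so that the form is nondegenerate. In this proof we take orthogonals in $\g$. Then $\b^\perp=\n$, and $\u=\q^\perp$ is a nonzero ideal of $\q$ contained in $\n$. The vectors $v$ with $[\n,v]\sub\b$ form the $\t$-stable graded subspace $[\n,\n]^\perp$. So we must show that $\u\not\sub[\n,\n]$.

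We first find a subalgebra complementary to $\u$. Let $C$ be a maximal compact subgroup of $G_0$. Its image in $Sp(\g_{\od})$ lies in a compact symplectic group. Hence $C$ commutes with an antilinear bijection $\tau$ of $\g_{\od}$ such that $(\tau x,\tau y)=\ol{(x,y)}$, and $(x,\tau x)\neq0$ for $x\neq0$. On $\g_{\ev}$ let $\tau$ be conjugation with respect to $\operatorname{Lie}C$. Then $\tau[a,x]=[\tau a,\tau x]$ for $a\in\g_{\ev}$ and $x\in\g$.

Put $\q'=\tau\q$. Its even part is a parabolic opposite to $\q_{\ev}$, with nilradical $\tau\u_{\ev}$. For $x,y\in\q_{\od}$ and $a\in\u_{\ev}$,
\[
([\tau x,\tau y],\tau a)=(\tau x,\tau[y,a])=\ol{([x,y],a)}=0.
\]
Thus $[\q'_{\od},\q'_{\od}]\sub\q'_{\ev}$, and $\q'$ is a subalgebra. We have $\u_{\ev}\cap\q'_{\ev}=0$, and $\u_{\od}\cap\q'_{\od}=0$ because $(x,\tau x)\neq0$ for $x\neq0$. Counting dimensions gives $\g=\u\oplus\q'$.

It follows that $\n=\u\oplus(\n\cap\q')$ is a semidirect sum, so $\u\cap[\n,\n]=[\n,\u]$. This is smaller than $\u$, since $\n$ acts nilpotently.
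\end{proof}

\section{Highest Weight Functions}

Throughout this section $G$ is quasireductive, $X$ is a $G$-supervariety with $c(\g)=0$, $B$ is a hyperborel, and $\Spec R\sub X$ is a nonempty $B$-stable affine open subset. We write $c,I,\TT,H,W$ for the objects attached to $\b$. They coincide with those attached to $\n$. By Lemma \ref{ideal} we have $\gr A=\Lambda^\bullet\NN$ and $I^{c+1}=0$, and $I^k/I^{k+1}$ is an equivariant $A/I$-module with fiber $\Lambda^kW$.

\subsection{Functions of parity $c$}
\begin{lemma}\label{top}
\begin{enumerate}
\item There is a highest weight function $\delta\in R\cap I^c$. It has parity $c$, and its class $\ol\delta$ spans $\Lambda^cW$.
\item If the multiplicities of $T$ in $R^N$ are bounded, then $B_0$ has an open orbit on $X_{\mathrm{red}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A$ is a localization of $R$, the rational $B$-module $R\cap I^c$ is nonzero. A highest weight vector in it has nonzero class in the fiber, by Lemma \ref{module}.

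(2) Otherwise Rosenlicht's theorem \cite[\S2]{PV94} gives, for any $m$, elements $u_1,\dots,u_m$ of $F^{\b_{\ev}}$ that are linearly independent over $\C$. By Corollary \ref{pure}, $u_i\ol\delta$ has a unique $\n$-invariant lift $\delta_i\in I^c$. By uniqueness, $\delta_i$ is a $\t$-eigenvector of the same weight as $\delta$.

The ideal $\dd=\{r\in R:r\delta_i\in R\text{ for all }i\}$ is $\b$-stable and not contained in $J$. Choose a homogeneous $r\in\dd$ whose image in $A/I$ is a highest weight vector. By Lemma \ref{module}, $r\notin J$, so $r$ is a unit of $A$. As $I\delta_i=0$, the $r\delta_i$ are $m$ independent highest weight functions in $R$ of one weight. This is a contradiction for large $m$.
\end{proof}

\subsection{Differential operators}
The field $F^{\n_{\ev}}$ is the fraction field of $(R/R\cap J)^{N_0}$, because $N_0$ is unipotent \cite[\S3]{PV94}. Choose even $t_1,\dots,t_d\in R$ whose classes form a transcendence basis of $F^{\n_{\ev}}$ over $\C$. Then $\Bbbk=\C(t_1,\dots,t_d)$ is a subfield of $A$ and also of $F$. Let $\DD=\bigoplus_\alpha\Bbbk\,\d^\alpha$ be its ring of differential operators, and put
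\[
\EE=A\otimes_\Bbbk\DD=\bigoplus_\alpha A\,\d^\alpha\ \sub\ \operatorname{Hom}_\C(\Bbbk,A).
\]
For $x\in\g$ and $u\in\Bbbk$ we have $xu=\sum_i(xt_i)\d_iu$. So $\g$ acts on $\EE$ by composition on the left. This action satisfies the Leibniz rule, and it commutes with the right action of $\DD$.

On $\gr\EE=\Lambda^\bullet\NN\otimes_\Bbbk\DD$, odd elements of $\g$ act by contraction. The algebra $\n_{\ev}$ acts through the first factor, since $\n_{\ev}t_i\sub J$.

\begin{lemma}\label{evaluate}
If $\EE$ has a nonzero $\n$-invariant element of a given parity, then $R$ has a highest weight function of that parity.
\end{lemma}

\begin{proof}
Let $\Phi=\sum a_\alpha\d^\alpha$ be the element, and $k$ its order. All values of $\Phi$ are $\n$-invariant, so it suffices to find a nonzero value in $R$. The ideal $\dd=\{r\in R:r\Phi(\C[t])\sub R\}$ is $\n_{\ev}$-stable, and it contains a common denominator of the $a_\alpha$. Its image in $R/R\cap J$ therefore contains a nonzero $N_0$-invariant. This invariant is algebraic over $\Bbbk$, so it divides a nonzero polynomial in $t$. Some power $p$ of that polynomial lies in $\dd$.

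Applying $p\Phi$ to monomials shows, by induction on $|\alpha|$, that $pa_\alpha\in R$. Hence $\Phi(p^{k+1}\C[t])\sub R$. This space is nonzero, since $\Phi\circ p^{k+1}$ is a nonzero element of $\EE$.
\end{proof}

\subsection{Functions of parity $c-1$}
For the rest of the section $G$ is quadratic. Let $\s$ be a $\b_{\ev}$-stable subspace with $\b_{\od}\sub\s\sub\g_{\od}$. The map $\rho$ and the invariant form induce two $F$-linear, $\n_{\ev}$-equivariant maps
\[
\pi_\s:(\s/\b_{\od})_F\to\NN^*/\TT=W^*,\qquad\kappa_\s:(\s/\b_{\od})_F\to H^*.
\]

\begin{prop}\label{key}
Let $\b_{\od}\sub\s'\subset\s\sub\g_{\od}$ be $\b_{\ev}$-stable subspaces with $\dim\s/\s'=1$. Suppose that $\pi_\s$ and $\kappa_{\s'}$ are injective, and that $\kappa_\s$ is not. Then $R$ has a highest weight function of parity $c-1$.
\end{prop}

\begin{proof}
Put $S=(\s/\b_{\od})_F$ and $s=\dim_FS$. Since $\pi_\s$ is injective, $1\leq s\leq c$, and $v\mapsto\iota_v\ol\delta$ identifies $S$ equivariantly with a subspace of $\Lambda^{c-1}W$. Put $E=I^c\EE$. This is an equivariant $A/I$-module whose fiber $\ol E=F\ol\delta\otimes_\Bbbk\DD$ has parity $c$.

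\emph{Step 1: the obstruction.} Let $\sigma\in S^{\n_{\ev}}\otimes_\Bbbk\DD$. By Corollary \ref{pure}, it has a unique $\n$-invariant lift to $I^{c-1}\EE/E$. Represent this lift by an element $\Phi\in I^{c-1}\EE$ of parity $c-1$. Then $\n\Phi\sub E$. All elements of $E$ of parity $c-1$ lie in $JE$. Hence $\n_{\ev}\Phi\sub JE$, and $\Phi$ is unique modulo $JE$. Let $\theta:(\b_{\od})_F\to\ol E$ be the $F$-linear extension of $y\mapsto y\Phi+JE$, and put
\[
o(\sigma)=\theta|_H\in H^*\otimes_\Bbbk\DD.
\]

For $e\in JE$, the map $y\mapsto ye+JE$ is given by contraction, so its $F$-linear extension vanishes on $H$. This shows that $o(\sigma)$ does not depend on $\Phi$. Applied to $e=a\Phi$ in the identity $ay\Phi=[a,y]\Phi+ya\Phi$, where $a\in\n_{\ev}$, it shows that $o(\sigma)$ is $\n_{\ev}$-invariant. The map $o$ is right $\DD$-linear, because the right action of $\DD$ commutes with the whole construction.

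It suffices to find $\sigma\neq0$ with $o(\sigma)=0$. Indeed, Lemma \ref{lift} then makes $\Phi$ invariant under $\n$ without changing its class $\sigma$. We can apply Lemma \ref{evaluate} to its component of parity $c-1$.

\emph{Step 2: $o(\sigma)$ vanishes on $H\cap(\s^\perp)_F$.} Choose $v_1,\dots,v_s\in\s$ which form a basis modulo $\b_{\od}$ and satisfy $[\n_{\ev},v_i]\sub\b_{\od}+\sum_{j>i}\C v_j$. Put $r=c-s$ and $\Psi=v_1\cdots v_s\Phi$. We have $\iota_{v_1}\cdots\iota_{v_s}\sigma=0$, since $\iota_{v_1}\cdots\iota_{v_s}\iota_v\ol\delta=0$ for all $v\in S$. Thus $\Psi\in J^r\EE$. As $\Psi$ has parity $r-1$, in fact $\Psi\in J^{r+1}\EE$. Let $\ol\Psi$ be its class in degree $r+1$.

Let $y\in\s^\perp\sub\b_{\od}$. Then
\begin{equation}\label{commute}
y\Psi=(-1)^sv_1\cdots v_s\,y\Phi+\sum_{i=1}^s(-1)^{i-1}v_1\cdots v_{i-1}\,[y,v_i]\,v_{i+1}\cdots v_s\Phi.
\end{equation}
Here $[y,v_i]\in\n_{\ev}$, because $([y,v_i],\b_{\ev})=(y,[v_i,\b_{\ev}])=0$. The class of $v_{i+1}\cdots v_s\Phi$ in degree $r+i-1$ is $\iota_{v_{i+1}}\cdots\iota_{v_s}\sigma$. This class is $\n_{\ev}$-invariant by the choice of the $v_j$, since $\sigma$ is invariant and is killed by contraction with $\b_{\od}$. Hence every term of the sum in \eqref{commute} lies in $J^{r+1}\EE$. Taking classes in degree $r$ gives
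\[
\iota_y\ol\Psi=(-1)^s\iota_{v_1}\cdots\iota_{v_s}\theta(y).
\]
By $F$-linearity this holds for all $y\in(\s^\perp)_F$. The left side vanishes if $y\in H$. The operator $\iota_{v_1}\cdots\iota_{v_s}$ is injective on $\Lambda^cW\otimes_\Bbbk\DD$, because $\pi_\s$ is injective. So $\theta(y)=0$ for $y\in H\cap(\s^\perp)_F$.

\emph{Step 3: counting ranks.} The annihilator of $H\cap(\s^\perp)_F$ in $H^*$ is $\im\kappa_\s$. So $o$ is a map of free right $\DD$-modules
\[
o:S^{\n_{\ev}}\otimes_\Bbbk\DD\longrightarrow(\im\kappa_\s)^{\n_{\ev}}\otimes_\Bbbk\DD.
\]
Both ranks are finite. Indeed, $F^{\n_{\ev}}$ is finite over $\Bbbk$, and invariant vectors that are independent over $F^{\n_{\ev}}$ remain independent over $F$.

Put $S'=(\s'/\b_{\od})_F$. Our hypotheses give an $\n_{\ev}$-stable decomposition $S=S'\oplus\ker\kappa_\s$. Hence there are equivariant isomorphisms $\im\kappa_\s\cong S'$ and $\ker\kappa_\s\cong(\s/\s')_F$. The last space has nonzero invariants, because $\n_{\ev}$ kills $\s/\s'$. Thus the source of $o$ has larger rank than its target. The ring $\DD$ is a Noetherian domain, so it has a skew field of fractions, and therefore $o$ is not injective.
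\end{proof}

\subsection{Changing the hyperborel}
\begin{thm}\label{descent}
Suppose that $G$ is quadratic, $c(\g)=0$, and $R^N$ is purely even. Then there is a hyperborel $\b'$ with $c(\b')=0$ and $\dim\b'/(\b\cap\b')=c(\b)$.
\end{thm}

\begin{proof}
By Lemma \ref{top}, $c$ is even. So the hypotheses of Proposition \ref{key} are never satisfied.

Call a hyperborel $\b'$ \emph{admissible} if $\pi_{\s'}$ and $\kappa_{\s'}$ are injective for $\s'=\b_{\od}+\b'_{\od}$. For instance, $\b$ is admissible. Choose an admissible $\b'$ with $\dim\s'$ maximal. By Lemma \ref{lagr} we have $(\s')^\perp=\b_{\od}\cap\b'_{\od}$. The transpose of $\kappa_{\s'}$ is the projection $H\to(\b_{\od}/\b_{\od}\cap\b'_{\od})_F$, which is therefore surjective. Since $\rho(H)=0$, we get
\[
\rho(\s'_F)=\TT_{\b'}.
\]
Together with the injectivity of $\pi_{\s'}$ this gives $c(\b')=c-\dim\s'/\b_{\od}$. It remains to prove that $c(\b')=0$. Suppose not.

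Then $I_{\b'}\neq0$ while $I_\g=0$. So the stabilizer $\q$ of $I_{\b'}$ is a proper subalgebra of $\g$ containing $\b'$. Lemma \ref{simple} gives a homogeneous weight vector $v\notin\q$ with $[\n',v]\sub\b'$, and a subalgebra $\p=\b'+\C v+\C[v,v]$. If $\TT_\p=\TT_{\b'}$, then $\p$ would stabilize $I_{\b'}$ by Lemma \ref{ideal}(3). Hence $v$ is odd and
\begin{equation}\label{new}
\rho(v)\notin\TT_{\b'}.
\end{equation}
The space $\s=\s'+\C v$ is $\b_{\ev}$-stable. By \eqref{new}, $v\notin\s'$ and $\pi_\s$ is injective. By Proposition \ref{key}, $\kappa_\s$ is injective as well. So there is $y\in H$ with $(y,\s')=0$ and $(y,v)=1$.

We have $\p_{\od}=\b'_{\od}+\C v$ and $\p_{\od}^\perp=\b'_{\od}\cap v^\perp$. Since $v\notin\s'$, we can choose a weight vector $w\in(\s')^\perp=\b_{\od}\cap\b'_{\od}$ with $(w,v)=1$. Then $v,w$ form a basis of the $\p_{\ev}$-module $\p_{\od}/\p_{\od}^\perp$, and $y\equiv1\otimes w$ modulo $(\p_{\od}^\perp)_F$. Put $f=[v,v]$ and apply it to this congruence. As $\ker\rho$ is $\g_{\ev}$-stable, we find that $\rho([f,w])\in\TT_{\b'}$.

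Suppose that $f\notin\b_{\ev}$. Then $f$ is a root vector for a negative root $-\gamma$ of $\g_{\ev}$, and $\p_{\ev}$ contains the corresponding $\s\l_2$. The weights of $w$ and $v$ are $\gamma/2$ and $-\gamma/2$, so $\p_{\od}/\p_{\od}^\perp$ is its standard module. Thus $[f,w]$ is a nonzero multiple of $v$ modulo $\p_{\od}^\perp$, which contradicts \eqref{new}.

Hence $f\in\b_{\ev}$, and so $([\n_{\ev},v],v)=(\n_{\ev},f)=0$. This means that $[\n_{\ev},v]\sub\p_{\od}^\perp$. By Lemma \ref{lagr}, $\b''_{\od}=\p_{\od}^\perp+\C v$ is the odd part of a hyperborel $\b''$. Since $w\in\b_{\od}$, we have $\b_{\od}+\b''_{\od}=\s$. So $\b''$ is admissible, contrary to the maximality of $\dim\s'$.
\end{proof}

\section{Spherical Supervarieties}

\subsection{Affine spherical supervarieties}
Let $X$ be an affine $G$-supervariety. The largest nilpotent $G$-stable ideal of $\C[X]$ is $\C[X]\cap I_\g$. By Lemma \ref{ideal} it is zero exactly when $c(\g)=0$. This is the case whenever $G$ has an open orbit. We begin with a statement in which multiplicities play no role.

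\begin{thm}\label{anycomplexity}
Let $G$ be quadratic and $X$ an affine $G$-supervariety. The following are equivalent:
\begin{enumerate}
\item For some hyperborel, no highest weight function in $\C[X]$ is nilpotent.
\item $\C[X]$ has no nonzero nilpotent $G$-stable ideal, and for some hyperborel no highest weight function in $\C[X]$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2): Odd functions are nilpotent, and a nonzero $G$-stable ideal contains a highest weight function.

(2)$\implies$(1): Theorem \ref{descent} gives $\b'$ with $I_{\b'}=0$. By Lemma \ref{module}, no nonzero element of $J$ is killed by $\b'_{\od}$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be quadratic and $X$ an affine $G$-supervariety. The following are equivalent:
\begin{enumerate}
\item $X$ is spherical.
\item $G$ has an open orbit on $X$, and for some hyperborel $B=TN$ the $T$-module $\C[X]^N$ is purely even and multiplicity-free.
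\item $\C[X]$ has no nonzero nilpotent $G$-stable ideal, and for some hyperborel $B=TN$ the $T$-module $\C[X]^N$ is purely even and has bounded multiplicities.
\end{enumerate}
In particular, among affine supervarieties with an open $G$-orbit, sphericity depends only on the $G$-module $\C[X]$.
\end{thm}

\begin{proof}
(1)$\implies$(2): This is contained in \cite[Theorem 5.5]{She21}. In our notation, if $B$ has an open orbit then $I_\b=0$ and $F^{\b_{\ev}}=\C$, and $\C[X]^N$ embeds in $F$ by Lemma \ref{module}.

(2)$\implies$(3): An open orbit gives $c(\g)=0$.

(3)$\implies$(1): We have $c(\g)=0$. By Lemma \ref{top}, $B_0$ has an open orbit on $X_{\mathrm{red}}$. By Theorem \ref{descent} there is a hyperborel $B'$ with $B'_0=B_0$ and $c(\b')=0$. So $B'$ has an open orbit on $X$.
\end{proof}

\begin{cor}\label{homog}
Let $G$ be quadratic and $K$ a closed subgroup with $K_0$ reductive. Then $G/K$ is spherical if and only if there is a hyperborel $B$ such that $(V^*)^K$ has dimension $(0|0)$ or $(1|0)$ for every finite-dimensional $G$-module $V$ generated by an even $B$-eigenvector.
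\end{cor}

\begin{proof}
The supervariety $G/K$ is affine. By Frobenius reciprocity, $(V^*)^K$ is the space of $G$-maps $V\to\C[G/K]$ of either parity. Evaluation at the generator embeds it in a weight space of $\C[G/K]^N$. Conversely, let $\varphi_1,\dots,\varphi_m$ be independent highest weight functions of the same weight and parity. They give $m$ independent maps from the submodule of $\C[G/K]^{\oplus m}$ generated by $(\varphi_1,\dots,\varphi_m)$, whose parity we shift if the $\varphi_i$ are odd. So the stated condition is condition (2) of Theorem \ref{main}.
\end{proof}

\begin{cor}\label{cr}
Let $G$ be quadratic, and let $X$ be an affine $G$-supervariety such that $\C[X]$ is completely reducible. Then $X$ is spherical if and only if $\C[X]^N$ is purely even and multiplicity-free for some hyperborel $B$.
\end{cor}

\begin{proof}
Put $R=\C[X]$ and suppose that $R^N$ is purely even. By Theorem \ref{main} it suffices to show that $I_\g=0$. Suppose not. The quotient $R'=R/R\cap I_\g$ defines an affine $G$-supervariety $X'$ with $\C(X')=A/I_\g$, on which $\g$ has odd complexity zero. Let $c$ and $I\sub\C(X')$ be the odd complexity and the ideal of $\b$ on $X'$. By Lemma \ref{top}, $R'$ has a highest weight vector of parity $c$.

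The module $M=I_\g/I_\g^2$ is $\g$-equivariant over $\C(X')$. It is free by Lemma \ref{module}, and its fiber is nonzero and purely odd by Lemma \ref{ideal}. Hence $I^cM$ is a nonzero $\b$-equivariant $\C(X')/I$-module whose fiber has parity $c+1$. It meets the image $M'$ of $R\cap I_\g$ in a nonzero rational $B$-module. By Lemma \ref{module}, a highest weight vector of this intersection has parity $c+1$.

Both $R'$ and $M'$ are subquotients of the $G$-module $R$, so both embed in $R$. Thus $R$ has highest weight vectors of both parities, a contradiction.
\end{proof}

For $GL(m|n)$, $OSP(m|2n)$ and the exceptional supergroups, a simple module has a unique highest weight line. The condition of Corollary \ref{cr} then says that $\C[X]$ is multiplicity-free, and that for some Borel subgroup all its simple summands have even highest weight vectors.

\subsection{General and quasiprojective supervarieties}
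Nilpotence can be removed in the same way from the other two criteria of \cite{She21}, which are Proposition 5.3 and Theorem 5.13 there. We write $\C(X)^{(\b)}$ for the span of the rational $\b$-eigenfunctions.

\begin{thm}\label{general}
Let $G$ be quadratic, and let $X$ be a $G$-supervariety with an open orbit. The following are equivalent:
\begin{enumerate}
\item $X$ is spherical.
\item For some hyperborel, $\C(X)^{(\b)}$ is purely even and multiplicity-free.
\end{enumerate}
If $X$ has a very ample $G$-equivariant line bundle $\LL$, these are also equivalent to:
\begin{enumerate}
\item[(3)] For some hyperborel, $\Gamma(X,\LL^{\otimes n})^N$ is purely even and multiplicity-free for every $n\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2),(3): Suppose that $B$ has an open orbit. By Lemma \ref{module}, the $\n$-invariant rational sections of an equivariant line bundle embed in its fiber, which is an even line over $F$. Moreover $F^{\b_{\ev}}=\C$.

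(2)$\implies$(1): By Sumihiro's theorem (see \cite{KKLV89}), the open orbit contains a nonempty $B_0$-stable affine open subset. It is $B$-stable by \cite[Corollary 3.7]{She21}. Apply Lemma \ref{top} and Theorem \ref{descent} to it.

(3)$\implies$(1): The quadratic supergroup $G\times\mathbb G_m$ has an open orbit on the $\mathbb G_m$-bundle $\widetilde X=\Spec_X\bigoplus_{n\in\mathbb Z}\LL^{\otimes n}$. Choose a finite-dimensional $G$-submodule of $\Gamma(X,\LL)$ which embeds $X$ in a projective superspace. Let $R\sub\bigoplus_{n\geq0}\Gamma(X,\LL^{\otimes n})$ be the subalgebra it generates. Then $\Spec R$ is an affine $G\times\mathbb G_m$-supervariety with the same rational functions as $\widetilde X$. It is spherical by Theorem \ref{main}. Hence so are $\widetilde X$ and $X$.
\end{proof}

\section{Examples}

We specify an action by compatible actions of $G_0$ and $\g$, as in \cite[Theorem 3.6]{She21}. All isomorphisms of modules below preserve parity.

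\subsection{The choice of hyperborel}
\begin{example}\label{ex_borel}
The supergroup $GL(1|2)$ acts homogeneously on $X=\mathbb P^{0|2}=\Spec\Lambda(\xi_1,\xi_2)$. Up to sign, its odd root vectors act by $\d_{\xi_i}$ and by $\xi_i(\xi_1\d_{\xi_1}+\xi_2\d_{\xi_2})$. For the Borel subgroup $B$ containing the second pair, $\C[X]^N=\C\oplus\C\xi_1\xi_2$ is purely even and multiplicity-free. However $c(\b)=2$. The Borel subgroup with an open orbit is the one containing the first pair.
\end{example}

\subsection{Actions without an open orbit}
\begin{example}\label{ex_orbit}
Let $G=GL(1|1)\times GL(1|1)$, with odd roots $\pm\alpha_1,\pm\alpha_2$. Let $E_i$ be a root vector for $\alpha_i$. Give the coordinates $t,\xi_1,\xi_2$ of $\C^{1|2}$ the weights $\alpha_1+\alpha_2,\alpha_1,\alpha_2$, and let the root vectors for $-\alpha_i$ act by zero. We obtain two $G$-supervarieties by setting
\[
X:\ E_i=\xi_i(t\d_t+\xi_1\d_{\xi_1}+\xi_2\d_{\xi_2}),\qquad\qquad X':\ E_1=t\d_{\xi_2},\quad E_2=t\d_{\xi_1}.
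\]
Then $X'$ is spherical, with open orbit $t\neq0$. On $X$ all odd elements of $\g$ vanish at every closed point, so $X$ is not spherical.

Nevertheless $\C[X]\cong\C[X']$. Each is the direct sum of the constants, a three-dimensional module, and for every $k\geq1$ a free $\Lambda(E_1,E_2)$-module on one even generator of weight $k(\alpha_1+\alpha_2)$. The generators are $t^k$ on $X$ and $t^{k-1}\xi_1\xi_2$ on $X'$. The three-dimensional modules are identified by $(\xi_1,\xi_2,\xi_1\xi_2)\mapsto(-\xi_1,\xi_2,t)$.
\end{example}

\subsection{Supergroups without an invariant form}
\begin{example}\label{ex_form}
Let $G_0=\mathbb G_m^2$ be central in $G$, with standard basis $z_1,z_2$ of $\g_{\ev}$. Let $\g_{\od}$ have a basis $a_1,a_2,b_1,b_2$ with
\[
[a_i,a_j]=0,\qquad[a_i,b_j]=\delta_{ij}z_1,\qquad[b_i,b_j]=\delta_{ij}z_2.
\]
Put $R=\C\oplus\bigoplus_{k\geq1}t^k\Lambda(\xi_1,\xi_2)$. Define two actions on $\Spec R$ by $z_1=t\d_t$, $z_2=0$, and
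\[
X:\ a_i=\xi_it\d_t,\quad b_i=\d_{\xi_i},\qquad\qquad X':\ a_i=\d_{\xi_i},\quad b_i=\xi_it\d_t.
\]
Both have an open $G$-orbit. In both, $t^k\Lambda(\xi_1,\xi_2)$ is the simple Clifford module generated by an even vector killed by the $a_i$. This vector is $t^k\xi_1\xi_2$ on $X$ and $t^k$ on $X'$. So $\C[X]\cong\C[X']$, and these modules are completely reducible.

The hyperborel with odd part $\C a_1+\C a_2$ has an open orbit on $X'$. A hyperborel with an open orbit on $X$ would contain an element $x\in b_1+\C a_1+\C a_2$. This is impossible, since $[x,x]\neq0$ and $\n_{\ev}=0$.
\end{example}

Without the form, the criterion can fail even for a homogeneous space.

\begin{example}
Let $G_0=SL_2\times\mathbb G_m$, with $\g_{\ev}=\s\l_2\oplus\C z$, and let $\g_{\od}=\Pi\s\l_2\oplus\C D$. Set $[D,D]=0$, $[D,\Pi x]=x$ and $[\Pi x,\Pi y]=\operatorname{tr}(xy)z$. Then $G$ acts homogeneously on $X=\Spec\Lambda^\bullet\s\l_2^*$, with $\Pi x$ acting by contraction, $D$ by the Chevalley--Eilenberg differential, and $z$ by zero. Let $e,h,f$ be the usual basis of $\s\l_2$. For the hyperborel with odd part $\C\Pi e+\C D$, the space $\C[X]^N=\C\oplus\C\,h^*\wedge f^*$ is purely even and multiplicity-free. But no hyperborel meets $\Pi h+\C D$, so $X$ is not spherical.
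\end{example}

\subsection{The periplectic supergroup}
\begin{example}\label{ex_p}
Let $G=P(n)$ with $n\geq3$. We construct an affine supervariety which satisfies (2) of Theorem \ref{main} and is not spherical. Here $G_0=GL_n$ and $\g_{\od}=\g_+\oplus\g_-$. The space $\g_+$ consists of symmetric matrices, with weights $\epsilon_i+\epsilon_j$, and $\g_-$ of skew-symmetric matrices. The bracket of $s\in\g_+$ and $a\in\g_-$ is $sa$. Let $B_0$ be upper triangular.

A cocharacter $\nu$ with $\nu_1=\nu_2=0>\nu_3>\dots>\nu_n$ defines a Levi subgroup $L=P(2)\times\mathbb G_m^{n-2}$ and unipotent subgroups $Q^\pm$. Let $K_L\sub P(2)$ have even part $\diag(1,*)$ and odd part spanned by $u=E_{12}+E_{21}\in\g_+$. Put
\[
K=K_LQ^-,\qquad Y=G/K,\qquad Z=L/K_L.
\]
Then $Q^+\times Z$ is open in $Y$. The space $\k_{\od}$ has codimension two in $\g_+$. The odd part of a hyperborel is graded by the center of $G_0$. If the hyperborel had an open orbit on $Y$, it would therefore contain $\g_-$ and a plane in $\g_+$. But $s\g_-\sub\n_{\ev}$ forces $s\in\C E_{11}$. So $Y$ is not spherical.

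Let $B'=TN'$ be the Borel subgroup defined by $(x_1,x_2,\nu_3,\dots,\nu_n)$, where $0<x_2<x_1<-\nu_3$. Restriction embeds $\C[Y]^{N'}$ in $\C[Z]^{N'\cap L}$. The group $B'\cap L$ has odd complexity one on $Z$, and $B_0\cap L$ has an open orbit on $Z_0$. By Lemma \ref{module}, the odd highest weight functions on $Z$ are multiplicity-free, and the even ones are not nilpotent.

Let $\varphi$ be an even one, of weight $\lambda$, and choose $g\in L_0$ with $\varphi(gK_L)\neq0$. Put $a=E_{12}-E_{21}\in\g_-$. The field $\Ad(g)u$ kills $\varphi$ and vanishes at $gK_L$. Hence $(\Ad(g)[u,a])\varphi$ vanishes at $gK_L$. So does $(\Ad(g)E_{22})\varphi$, as $E_{22}$ lies in the stabilizer. Since $[u,a]=E_{22}-E_{11}$, we get $\lambda_1+\lambda_2=0$. Thus the $B'$-highest weight functions on $Y$ with $\lambda_1+\lambda_2\neq0$ are odd and multiplicity-free.

Next we choose an affine model. The right action of $\mathbb G_m^{n-2}$ and the left action of the center of $G_0$ grade $\C[Y]$ by $(\mu_3,\dots,\mu_n)$ and by $d$. We normalize these so that a $B'$-highest weight function has $\mu_i=\lambda_i$ and $e:=d-\sum\mu_i=\lambda_1+\lambda_2$. The variety $Y_0$ is quasi-affine, since $K_0$ is the common stabilizer of $e_1^*$, $e_1\wedge e_3\wedge\dots\wedge e_n$, and the $e_j\wedge\dots\wedge e_n$ with $j\geq3$. Matrix coefficients of these vectors give a $B_0$-eigenfunction of weight $\epsilon_1-\epsilon_3-\dots-\epsilon_n$. Multiply a high power of it by an eigenfunction vanishing off the open $B_0$-orbit. We get a function $f_0$ with $\mu_3<0<e$ whose nonvanishing locus is that orbit, which is affine.

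A power of $f_0$ lifts to an even function $f\in\C[Y]$, homogeneous for the gradings. Indeed, at each square-zero thickening the obstruction is a derivation with values in a group $H^1$ whose elements are killed by powers of $f_0$. Now $Y_f$ is affine, with $\C[Y_f]=\C[Y]_f$. Choose finitely many homogeneous $r_j\in\C[Y]$, including $1$ and $f$, which generate this algebra together with $f^{-1}$. Let $R$ be the algebra generated by the $G$-modules $\UU(\g)f^mr_j$. The action of $\UU(\g)$ preserves $\mu$ and changes $d$ by a bounded amount. So for large $m$ we have $R=\C\oplus R_+$, where $R_+$ is $G$-stable and $\mu_3<0<e$ on $R_+$. The affine supervariety $X=\Spec R$ contains $Y_f$ as an open subset. Hence it has an open $G$-orbit and is not spherical.

Finally, let $B$ be obtained from $B'$ by increasing $x_1$ just past $-\nu_3$. This is the odd reflection in $\beta=-\epsilon_1-\epsilon_3$. Let $E_\beta$ be a root vector, and let $\varphi\in R_+$ be a $B$-highest weight function of weight $\lambda$. If $E_\beta\varphi=0$, then $\varphi$ is also $B'$-highest, and $\lambda_1=\lambda_3<0<\lambda_1+\lambda_2$. This contradicts $\lambda_1\geq\lambda_2$. So $E_\beta$ embeds $R_+^N$ in $R_+^{N'}$, reversing parity and shifting weights by $\beta$. It follows that $R_+^N$ is purely even and multiplicity-free, and does not contain the weight zero. Thus $X$ satisfies (2) of Theorem \ref{main} for any hyperborel containing $B$.
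\end{example}

\end{document}
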